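\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\detp}{\operatorname{det}_{+}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

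\title{\textbf{Weak universality for elastic interfaces in random media}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study ground states of two and three dimensional elastic interfaces in a weak random potential. For smooth stationary potentials with finite moments, Gaussian or not, we show that at the Larkin length the interface and its renormalized energy converge to a limit which depends only on the covariance of the potential. The limit is the ground state of a non-convex variational problem driven by white noise. It requires a single explicit counterterm, and its law is absolutely continuous with respect to Larkin's Gaussian model.

We also expand the ground state energy per site of the infinite system at weak disorder, up to and including the Larkin order. The coefficient at that order is universal. In dimension three formal perturbation theory predicts that it vanishes, and we prove that it is strictly positive.
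\end{abstract}

\tableofcontents

\section{Introduction}

An elastic interface in a random medium is described by a height function $\varphi\colon\{0,\dots,L\}^d\to\R$ which vanishes on the boundary of the box and has the energy
\begin{equation}\label{eq:H}
  H(\varphi)=\frac12\sum_{v\sim w}(\varphi_v-\varphi_w)^2+\lambda\sum_{v}\eta_v(\varphi_v).
\end{equation}
Here the first sum runs over the edges and the second one over the interior vertices, $\lambda$ is the strength of the disorder, and the $\eta_v$ are independent copies of a smooth centered stationary process $\eta$ on $\R$, with
\[
  R(u)=\E[\eta(0)\eta(u)],\qquad \sigma^2=\E[\eta'(0)^2].
\]
We are interested in the minimizer $\varphi^L$ of $H$ and in the ground state energy $E_L(\lambda)=H(\varphi^L)$. Potentials with short range correlations model domain walls in magnets with random bonds. The choice $\eta(u)=\cos(u-\omega)$ with a uniform phase $\omega$ is the Fukuyama--Lee--Rice model of a pinned charge density wave~\cite{FL,LR}.

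The physical picture at small $\lambda$ is due to Larkin~\cite{Larkin}. On small scales the heights hardly vary, so the potential can be linearized and the interface responds to independent random forces. This approximation produces heights of order one at the \emph{Larkin length} $\lambda^{-2/(4-d)}$. From there on different local minima compete, and the energy per site which is at stake in this competition is of order $\lambda^{4/(4-d)}$. Far beyond the Larkin length one expects a strong disorder fixed point with nontrivial exponents~\cite{Fisher}.

At the Larkin length itself each height is exposed to a very small potential, and it is natural to expect \emph{weak universality}: whatever the law of $\eta$, the rescaled ground state should converge to the minimizer of
\begin{equation}\label{eq:formal}
  \int_{(0,1)^d}\Big(\frac12|\nabla\Phi(x)|^2+\xi(x,\Phi(x))\Big)\dd x,
  \qquad \E[\xi(x,u)\xi(x',u')]=\delta(x-x')R(u-u'),
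\end{equation}
where $\xi$ is Gaussian. The first obstacle is that for $d\geqslant2$ this problem has no classical meaning. The minimizer should be as regular as $\Delta^{-1}$ applied to a white noise, in which case both terms in~\eqref{eq:formal} are infinite. The Euler--Lagrange equation $\Delta\Phi=\partial_u\xi(x,\Phi)$ is an elliptic version of the generalized parabolic Anderson model, one of the singular equations treated by regularity structures~\cite{Hairer} and paracontrolled distributions~\cite{GIP}. But a local solution theory does not select the global minimizer of a non-convex functional, and it gives no control of the energy in large volumes.

For directed polymers in dimension $1+1$ weak universality was proved by Alberts, Khanin and Quastel~\cite{AKQ}, and Caravenna, Sun and Zygouras~\cite{CSZ} developed a general theory of such limits. These works expand a partition function into polynomial chaos, which has no direct analogue for ground states. The rigorous study of the minimizers of~\eqref{eq:H} in higher dimensions was initiated by Dembin, Elboim, Hadas and Peled~\cite{DEHP}, who bound the roughness exponent from both sides and prove a scaling relation. For fractional Brownian potentials the exponents were then determined in~\cite{DEP}. For curves in a Brownian potential, Otto, Palmieri and Wagner~\cite{OPW,OP} found the logarithmic asymptotics of the energy. There are also exact formulas in the limit of infinite codimension, for the number of local minima~\cite{FLD,BBM} and for the free energy~\cite{BK}. As far as we know, neither the limit~\eqref{eq:formal} nor the weak disorder asymptotics of the energy were known for $d=2,3$.

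In this paper we settle both questions. Section~\ref{sec:prelim} introduces the value function of the minimization problem, which we regard as a function of the Green's function of the elastic energy. It solves a Hamilton--Jacobi equation whose right hand side is a quadratic form in the pinning forces $\eta_v'(\varphi^L_v)$.

Section~\ref{sec:force} contains the main estimate. We show that at the Larkin length, up to a negligible event, the law of the pinning forces has a density with respect to the law of \emph{independent} forces, and that this density is bounded in $L^2$ uniformly in $L$.

In Section~\ref{sec:limit} we deduce weak universality (Theorem~\ref{thm:limit}). Let $G_L$ be the Green's matrix of the Dirichlet Laplacian in the box and let $\lambda=L^{-(4-d)/2}$. Then
\[
  \Big(\varphi^L(L\,\cdot),\ L^{2-d}\big(E_L(\lambda)+\tfrac12\sigma^2\lambda^2\tr G_L\big)\Big)\longrightarrow(\Phi,\CE)
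\]
in distribution. The limit depends only on $R$, and it is also obtained from~\eqref{eq:formal} by removing a spectral cutoff. The law of $\Phi$ is absolutely continuous with respect to that of the linearized model.

In Section~\ref{sec:energy} we take the infinite volume limit first and consider $e(\lambda)=\lim_L L^{-d}\E[E_L(\lambda)]$. We prove (Theorem~\ref{thm:energy}) that
\[
  e(\lambda)=
  \begin{cases}
    -\dfrac{\sigma^2}{4\pi}\lambda^2\log\dfrac1\lambda+\mathfrak c_2(R)\lambda^2+o(\lambda^2), & d=2,\\[2ex]
    -\dfrac{\sigma^2\mathfrak g}{2}\lambda^2+\mathfrak c_3(R)\lambda^4+o(\lambda^4), & d=3,
  \end{cases}
\]
where $\mathfrak g$ is the Green's function of $\Z^3$ at the origin. For $d=3$ the formal perturbation series stops after the first term, a phenomenon known as \emph{dimensional reduction}~\cite{EL,PS}. We show that $\mathfrak c_3(R)>0$, so this prediction fails precisely at the Larkin order. Three elementary lemmas are proved in Appendix~\ref{app}.

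\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

We fix $d\in\{2,3\}$. The norm of $L^p(\P)$ is denoted by $\|\cdot\|_p$. The constants hidden in $\lesssim$ and the generic constant $K$ may depend on the law of $\eta$ and on exponents such as $p$ and $\varepsilon$, but never on the size of the system. We always work under the following assumption.

\begin{assumption}[$\eta$]
The process $\eta$ is centered and stationary, has $C^2$ paths, and $\sigma>0$. The variables $\eta(0),\eta'(0),\eta''(0)$ have moments of all orders, and there is $\vartheta>0$ such that $\|\eta''(u)-\eta''(0)\|_p\lesssim|u|^\vartheta$ for all $p<\infty$.
\end{assumption}

By Kolmogorov's criterion $\sup_{[0,1]}|\eta^{(j)}|$ has moments of all orders for $j\leqslant2$. Moreover $\E[\eta'(0)]=0$, the covariance $R$ is bounded and Lipschitz, and the Gaussian process with covariance $R$ also satisfies the assumption. No mixing in $u$ is required.

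We measure distances in units of the Larkin length. Let $0<h\leqslant1\leqslant\ell$ be such that $L=\ell/h\geqslant2$ is an integer, and set $Q=(0,\ell)^d$ and $\Lambda=Q\cap h\Z^d$. On $\R^\Lambda$ we write $f\cdot g=\sum_xf(x)g(x)$ and $\langle f,g\rangle=h^df\cdot g$, with associated norms $|f|$ and $\|f\|$, and also $\|f\|_{L^q}^q=h^d\sum_x|f(x)|^q$. The functions
\[
  s_k(x)=(2/\ell)^{d/2}\prod_{i=1}^d\sin(k_ix_i),\qquad k\in(\pi/\ell)\{1,\dots,L-1\}^d,
\]
form an orthonormal basis for $\langle\cdot,\cdot\rangle$, and we extend functions from $\Lambda$ to $\overline Q$ by expanding them in this basis. The $s_k$ diagonalize the discrete Dirichlet Laplacian $-\Delta_h$, with eigenvalues $\mu_k=4h^{-2}\sum_i\sin^2(hk_i/2)\in[|k|^2/3,|k|^2]$. Given independent copies $(\eta_x)_{x\in\Lambda}$ of $\eta$, let
\[
  V(\phi)=h^{d/2}\sum_{x\in\Lambda}\eta_x(\phi(x)).
\]
If $\lambda=h^{(4-d)/2}$ and $\phi(hv)=\varphi_v$, then
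\begin{equation}\label{eq:scaling}
  H(\varphi)=h^{2-d}\Big(\frac12\langle\phi,-\Delta_h\phi\rangle+V(\phi)\Big).
\end{equation}
An event is called \emph{negligible} if its probability is $O(L^{-A})$ for every $A$. For a symmetric matrix $M$ we let $\detp M=\det M$ if $M$ is positive definite, and $\detp M=0$ otherwise. This is a log-concave function of $M$.

\subsection{Some classical inequalities}

We will use the following results without proof.

\begin{lemma}[Pr\'ekopa~\cite{Prekopa}, Brascamp--Lieb~\cite{BL}]\label{lem:BL}
Marginals of log-concave functions on $\R^n$ are log-concave. If a probability measure $\nu$ has a log-concave density with respect to the centered Gaussian measure with covariance $s^2\,\mathrm{id}$, then $\Var_\nu(f)\leqslant s^2\int|\nabla f|^2\dd\nu$ for all Lipschitz functions $f$.
\end{lemma}

\begin{lemma}[Burkholder~\cite{Burkholder}]\label{lem:Burk}
For $p\geqslant2$ there is $b_p\geqslant1$ such that every martingale $(X^j)$ with values in a Hilbert space satisfies
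$\|\max_j|X^j-X^0|\|_p\leqslant b_p\|(\sum_j|X^j-X^{j-1}|^2)^{1/2}\|_p$.
\end{lemma}

\begin{lemma}[Whittle~\cite{Whittle}, Hanson--Wright~\cite{RV}]\label{lem:quad}
Let $y$ be a vector of i.i.d.\ centered variables with variance $s^2$ and finite moments, and let $B$ be a symmetric matrix. Then $\|f\cdot y\|_p\lesssim|f|$ and $\|y\cdot By-s^2\tr B\|_p\lesssim\|B\|_\HS$, uniformly in the dimension. If the entries of $y$ are bounded by $T$, then for a universal $c>0$
\[
  \P(|y\cdot By-s^2\tr B|>t)\leqslant2\exp\Big(-c\min\Big\{\frac{t^2}{T^4\|B\|_\HS^2},\frac{t}{T^2\|B\|_\op}\Big\}\Big).
\]
\end{lemma}

\subsection{The value function}

We call an operator $C$ on $\R^\Lambda$ \emph{admissible} if $Cs_k=c_ks_k$ with $0\leqslant c_k\leqslant3|k|^{-2}$ for all $k$. These operators form a convex set. The main examples are $C^h=(-\Delta_h)^{-1}$ and, for $1\leqslant N\leqslant1/h$, the operator $C_N$ with $c_k=|k|^{-2}\1_{|k|\leqslant N}$. Since $0\leqslant\mu_k^{-1}-|k|^{-2}\lesssim h^2$, we have
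\begin{equation}\label{eq:cutoff}
  \|C^h-C_N\|_\op\lesssim N^{-2},\qquad\|C^h-C_N\|_\HS^2\lesssim\ell^dN^{d-4}.
\end{equation}
For admissible $C$ and $\psi\in\R^\Lambda$ we define the value function and its renormalized version by
\begin{equation}\label{eq:U}
\begin{aligned}
  U(C,\psi)&=\min_{\phi\in\psi+\operatorname{Ran}C}\Big\{\frac12\langle\phi-\psi,C^{-1}(\phi-\psi)\rangle+V(\phi)\Big\},\\
  \hat U(C,\psi)&=U(C,\psi)+\frac{\sigma^2}2\tr C.
\end{aligned}
\end{equation}
We omit $\psi$ if it is $0$. Let $\theta_\psi\eta=(\eta_x(\psi(x)+\cdot))_{x\in\Lambda}$. The problem with data $(\psi,\eta)$ is a translate of the problem with data $(0,\theta_\psi\eta)$, and $\theta_\psi$ preserves the law of the disorder. In particular the law of $U(C,\psi)$ does not depend on $\psi$. This symmetry is also the basis of~\cite{DEHP}.

The following crude bounds are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:crude}
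Almost surely the minimum in~\eqref{eq:U} is attained and is continuous in $C$. Every moment of $\sup_C|U(C)|$ is bounded by a power of $L$. There is a random variable $\rho$ such that $\max_\Lambda|\phi|\leqslant\rho$ for all admissible $C$ and all minimizers $\phi$ for $U(C)$, and such that for every fixed $A$ the variable
\[
  \CN=\max_{x\in\Lambda}\max_{j\leqslant2}\sup_{|u|\leqslant\rho+L^A}|\eta_x^{(j)}(u)|
\]
satisfies $\|\CN\|_p\lesssim L^\varepsilon$ for all $p<\infty$ and $\varepsilon>0$. In particular $\{\CN>L^\varepsilon\}$ is negligible.
\end{lemma}

The minimizer can be recovered from the value function, by a variant of the argument used for the scaling relation in~\cite{DEHP}. If $c_k>0$ and $t\neq0$, let
\[
  Y_k(t)=\frac{c_k}t\big(U(C,0)-U(C,ts_k)\big).
\]

\begin{lemma}\label{lem:source}
For every admissible $C$ the minimizer $\phi_C$ for $U(C)$ is almost surely unique. If $c_k>0$ and $t>0$, then
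\begin{equation}\label{eq:source}
  Y_k(-t)-\frac t2\leqslant\langle\phi_C,s_k\rangle\leqslant Y_k(t)+\frac t2,\qquad
  \E|\langle\phi_C,s_k\rangle-Y_k(t)|\leqslant2t.
\end{equation}
\end{lemma}

\begin{proof}
Using any minimizer $\phi$ for $U(C,0)$ as a competitor for $U(C,\pm ts_k)$, we get
\[
  c_kU(C,\pm ts_k)\leqslant c_kU(C,0)\mp t\langle\phi,s_k\rangle+t^2/2.
\]
This gives the two pathwise inequalities. Since $\E[Y_k(\pm t)]=0$, they confine $\langle\phi,s_k\rangle$ to an interval of expected length $t$. The bound in expectation follows, and letting $t\to0$ gives uniqueness.
\end{proof}

\section{The law of the pinning forces}\label{sec:force}

\subsection{The strategy}

Let us write
\[
  y_C=(\eta_x'(\phi_C(x)))_{x\in\Lambda},\qquad y^0=(\eta_x'(0))_{x\in\Lambda}.
\]
If $C$ is positive definite, then the Euler--Lagrange equation reads $\phi_C=-h^{-d/2}Cy_C$. Let $C_s=C_0+sB$, $s\in[0,1]$, be admissible and positive definite. As the minimum of a compact family of smooth functions, $s\mapsto U(C_s)$ is Lipschitz. At a point of differentiability its derivative can be computed with the minimizer held fixed, and equals $-\frac12\langle C_s^{-1}\phi_{C_s},BC_s^{-1}\phi_{C_s}\rangle$. Therefore
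\begin{equation}\label{eq:HJ}
  \hat U(C_1)-\hat U(C_0)=-\frac12\int_0^1\big(y_{C_s}\cdot By_{C_s}-\sigma^2\tr B\big)\dd s.
\end{equation}
This is the Hamilton--Jacobi equation behind the Burgers description of pinning in~\cite{BBMez}. If we could replace $y_{C_s}$ by $y^0$, the right hand side would be of order $\|B\|_\HS$. Since $(-\Delta)^{-1}$ is Hilbert--Schmidt for $d<4$, we could then remove the cutoff.

We will see that the law of the disorder viewed from the ground state is the original law, weighted by the determinant of the Hessian and by the indicator function of global minimality. If the indicator is dropped and the determinant is kept with its sign, then the weight has conditional mean one given $y^0$, so that the forces appear to be exactly independent. This is the mechanism of dimensional reduction~\cite{PS}. We only relax global minimality to local minimality, which gives a true upper bound. What remains is to show that restricting the determinant to positive matrices increases its mean by a bounded factor.

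\subsection{A change of variables}

The next proposition is a Kac--Rice formula for the global minimum. Such formulas were used to count the critical points of elastic manifolds in Gaussian potentials in~\cite{FLRT,FLD,BBM}. Thanks to stationarity we need no assumption on the existence of densities.

Throughout this and the next subsection $C$ is admissible and positive definite. For $a\in\R^\Lambda$ let
\[
  P(a)=\detp\big(1+h^{-d/2}C^{1/2}\diag(a)C^{1/2}\big).
\]
Let $\Gamma$ be the set of all potentials $(\eta_x)_{x\in\Lambda}$ for which
\begin{equation}\label{eq:Gamma}
  V(\zeta)-V(0)-h^{d/2}y^0\cdot\zeta+\frac12\langle\zeta,C^{-1}\zeta\rangle\geqslant0\qquad\text{for all }\zeta\in\R^\Lambda.
\end{equation}

\begin{proposition}\label{prop:KR}
For every measurable functional $\Theta\geqslant0$ of the disorder,
\[
  \E[\Theta(\theta_{\phi_C}\eta)]=\E[\Theta(\eta)P(\eta''(0))\1_\Gamma(\eta)].
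\]
\end{proposition}

\begin{proof}
Consider the $C^1$ map $S(\phi)=\phi+h^{-d/2}C(\eta_x'(\phi(x)))_x$. By expanding the functional in~\eqref{eq:U} around $\phi$, we see that $\phi$ is a minimizer for $U(C,\psi)$ if and only if $S(\phi)=\psi$ and $\theta_\phi\eta\in\Gamma$. In that case the Hessian at $\phi$ is nonnegative, so that $|\det\nabla S(\phi)|=P((\theta_\phi\eta)''(0))$. By Lemma~\ref{lem:source} and Fubini's theorem, almost surely the minimizer is unique for Lebesgue almost all $\psi$, and it is given by $\phi(\psi)=\psi+\phi_C(\theta_\psi\eta)$. If $\chi$ is a probability density on $\R^\Lambda$, the area formula thus gives
\[
  \int\chi(\phi(\psi))\Theta(\theta_{\phi(\psi)}\eta)\dd\psi
  =\int\chi(\phi)(\Theta\1_\Gamma)(\theta_\phi\eta)P((\theta_\phi\eta)''(0))\dd\phi.
\]
We take expectations and use stationarity under both integrals. The right hand side becomes the right hand side of the claim. The left hand side becomes $\E[\Theta(\theta_{\phi_C}\eta)\int\chi(\psi+\phi_C)\dd\psi]$, and the integral equals one.
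\end{proof}

Next we replace $\eta''(0)$ by a log-concave vector. Let $(g_x)_{x\in\Lambda}$ be independent standard Gaussian variables conditioned to lie in $[-1,1]$, and put $c_0=2/\E|g_x|$. For deterministic weights $w\in[0,\infty)^\Lambda$ we define
\[
  Z(C,w)=\E[P((w_xg_x)_{x\in\Lambda})].
\]
The function $P$ is log-concave, but it is also \emph{convex in each variable separately}. Indeed, $P(a)$ is a positive multiple of $\detp(C^{-1}+h^{-d/2}\diag(a))$. If the submatrix obtained by deleting the row and column $x$ is positive definite, then this is the positive part of an affine function of $a_x$. Otherwise it vanishes for all $a_x$.

\begin{corollary}\label{cor:dom}
Let $T\geqslant1$, $m_x=\max\{1,|\eta_x''(0)|/T\}$ and $w_x=c_0\min\{|\eta_x''(0)|,T\}$. Then for all measurable $\Theta\geqslant0$
\[
  \E[\Theta(y_C)\1_{\CN\leqslant T}]\leqslant\E\Big[\Theta(y^0)Z(C,w)\prod_xm_x\Big].
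\]
If $T\geqslant L^\varepsilon$, then $\|\prod_xm_x\|_4\lesssim1$.
\end{corollary}

\begin{proof}
Let $a_x=\eta_x''(0)/m_x$. By Proposition~\ref{prop:KR} the left hand side is at most
\[
  \E\big[\Theta(y^0)P(\eta''(0))\1_{\max_x|\eta_x''(0)|\leqslant T}\big]\leqslant\E\Big[\Theta(y^0)P(a)\prod_xm_x\Big].
\]
If $f$ is bounded and continuous with primitive $F$, then $\E[F(\eta'(u))]$ does not depend on $u$, and differentiating gives $\E[f(\eta'(0))\eta''(0)]=0$. So under the probability measure with density proportional to $\prod_xm_x$, and conditionally on $y^0$, the $a_x$ are independent and centered.

Now let $X$ be any centered variable, $X'$ a copy of $X$, and $g$ a copy of $g_x$ with sign $\varsigma$, where $X,X',g$ are independent. For convex $\Psi$ we have
\[
  \E[\Psi(X)]\leqslant\E[\Psi(\varsigma(X-X'))]\leqslant\E[\Psi(2\varsigma|X|)]\leqslant\E[\Psi(c_0|X|g)]
\]
by Jensen's inequality. Applying this to one coordinate after the other, we replace $P(a)$ by $P((c_0|a_x|g_x)_x)$. Since $c_0|a_x|=w_x$, the first claim follows. For the second one note that $\E[m_x^4]\leqslant1+T^{-p}\E[|\eta''(0)|^p]$ for all $p\geqslant4$, and take $p\geqslant d/\varepsilon$.
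\end{proof}

\subsection{Bounds on the determinant}

\begin{proposition}\label{prop:det}
For every $q\geqslant25$ we have
$\log Z(C,w)\lesssim\ell^d(1+\ell^{d/q}\|w\|_{L^q})^{12}$.
\end{proposition}

We first add a large mass $b$, which amounts to replacing $C$ by $C(1+bC)^{-1}$.

\begin{lemma}\label{lem:mass}
For every $q\geqslant25$ there is $K\geqslant1$ such that $G=C(1+bC)^{-1}$ satisfies $Z(G,w)\leqslant4$ whenever $b\geqslant K(1+\ell^{d/q}\|w\|_{L^q})^8$.
\end{lemma}

\begin{proof}
We reveal the $g_x$ one at a time and use that the determinant is affine under rank one updates, a structure familiar from~\cite{MSS}. This will produce a set which has mass at least $1/2$ for the measure
\[
  \nu(\dd g)=\detp\big(1+G^{1/2}\diag(W_xg_x)G^{1/2}\big)\P(\dd g),\qquad W_x=h^{-d/2}w_x,
\]
and which has a large neighborhood of mass at most $1$. Log-concavity then rules out a large mass elsewhere. We abbreviate the total mass $Z(G,w)$ of $\nu$ by $Z$.

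\emph{Step 1: the good sets.} Enumerate $\Lambda$ as $1,\dots,n$, let $\1_x$ be the coordinate vectors, and set $|f|_W^2=\sum_xW_x^2f(x)^2$. Define
\[
  D^j=\diag(W_xg_x\1_{x\leqslant j}),\qquad M^j=1+G^{1/2}D^jG^{1/2},\qquad G^j=G^{1/2}(M^j)^{-1}G^{1/2}.
\]
Suppose that $M^{j-1}$ is positive definite and that $|G^{j-1}\1_j|_W\leqslant1/2$. Then $|W_jg_jG^{j-1}_{jj}|\leqslant1/2$, so $M^j$ is positive definite as well, and
\begin{equation}\label{eq:update}
  \frac{\det M^j}{\det M^{j-1}}=1+W_jg_jG^{j-1}_{jj},\qquad
  G^jf-G^{j-1}f=-\frac{W_jg_j\,(G^{j-1}f)(j)}{1+W_jg_jG^{j-1}_{jj}}\,G^{j-1}\1_j.
\end{equation}
For $a\leqslant1/2$ let $\tau_a$ be the first $j\in\{0,\dots,n\}$ with $\max_x|G^j\1_x|_W>a$, and let $\CG_a=\{\tau_a=\infty\}\subset[-1,1]^n$. All matrices are well defined up to and including the time $\tau_a\wedge n$. By~\eqref{eq:update} the process $\det M^{j\wedge\tau_a}$ is a positive martingale, so $\Q_a=\det M^{n\wedge\tau_a}\cdot\P$ is a probability measure. It agrees with $\nu$ on $\CG_a$, and hence
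\begin{equation}\label{eq:mass1}
  \nu(\CG_a)=\Q_a(\CG_a)\leqslant1.
\end{equation}
From now on we fix $a=1/(4b_q)\leqslant1/4$, with $b_q$ as in Lemma~\ref{lem:Burk}.

\emph{Step 2: a martingale estimate.} Fix $f\in\R^\Lambda$ and let $X^j=G^{j\wedge\tau_a}f$. On $\{\tau_a\geqslant j\}$ the conditional law of $g_j$ under $\Q_a$ has the density $1+W_jg_jG^{j-1}_{jj}$ with respect to its law under $\P$. This cancels the denominator in~\eqref{eq:update}, so $X$ is a $\Q_a$-martingale. Its increments satisfy
\[
  |X^j-X^{j-1}|_W\leqslant2aW_j|X^{j-1}(j)|.
\]
Its square function is therefore at most $2a|\tilde X|_W$, where $\tilde X(x)=X^{x-1}(x)$. But $\tilde X$ is the terminal value of the martingale $j\mapsto(X^{j\wedge(x-1)}(x))_x$, whose square function is no larger. Taking moments under $\Q_a$, Lemma~\ref{lem:Burk} gives $\||\tilde X|_W\|_q\leqslant|Gf|_W+\frac12\||\tilde X|_W\|_q$. All these variables are bounded, so the last term can be absorbed. A second application of the lemma yields
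\begin{equation}\label{eq:mart}
  \big\|\max_j|G^{j\wedge\tau_a}f|_W\big\|_{L^q(\Q_a)}\leqslant2|Gf|_W.
\end{equation}

\emph{Step 3: $\nu(\CG_a)\geqslant1/2$.} We extend the definition of $\1_x$ to $x\in\overline Q$ by $\1_x=h^d\sum_ks_k(x)s_k$. The eigenvalues of $G$ satisfy $\gamma_k\leqslant3(b+|k|^2)^{-1}$. Let $1/r=1/2+1/q$. By H\"older's inequality and Riesz--Thorin interpolation,
\[
  \Big\|w\sum_kz_ks_k\Big\|\lesssim\ell^{-d/q}\|w\|_{L^q}\Big(\sum_k|z_k|^r\Big)^{1/r}.
\]
We apply this with $z_k=\gamma_k(s_k(x)-s_k(x'))$, for which $|z_k|\lesssim\ell^{-d/2}(b+|k|^2)^{-15/16}|x-x'|^{1/8}$, and obtain
\begin{align*}
  |G(\1_x-\1_{x'})|_W&\lesssim|x-x'|^{1/8}\|w\|_{L^q}\Big(\int_{\R^d}(b+|k|^2)^{-15r/16}\dd k\Big)^{1/r}\\
  &\lesssim|x-x'|^{1/8}\|w\|_{L^q}b^{-1/8},
\end{align*}
because $d/(2r)\leqslant13/16$ and $b\geqslant1$. In the same way $|G\1_x|_W\lesssim\|w\|_{L^q}b^{-1/8}$. Since $q/8>d$, we can combine~\eqref{eq:mart} with Kolmogorov's criterion on each of $O(\ell^d)$ unit cubes covering $Q$. This gives
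\[
  \big\|\max_{x}\max_j|G^{j\wedge\tau_a}\1_x|_W\big\|_{L^q(\Q_a)}\lesssim\ell^{d/q}\|w\|_{L^q}b^{-1/8}\leqslant K^{-1/8}.
\]
For large $K$, Markov's inequality and~\eqref{eq:mass1} show that $\nu(\CG_a)\geqslant1/2$.

\emph{Step 4: conclusion.} Let $g\in\CG_a$ and $\bar g\in[-1,1]^n$ with $|g-\bar g|\leqslant1/(2a)$, and mark the matrices built from $\bar g$ with a bar. Whenever $\bar G^j$ is defined, the resolvent identity $\bar G^j=G^j-G^j(\bar D^j-D^j)\bar G^j$ and the Cauchy--Schwarz inequality give
\[
  |\bar G^j\1_x|_W\leqslant a+a\sum_zW_z|\bar g_z-g_z||\bar G^j_{zx}|\leqslant a+\frac12|\bar G^j\1_x|_W.
\]
By induction on $j$ we conclude that $\bar g\in\CG_{2a}$. So the function $\chi=(1-2a\operatorname{dist}(\cdot,\CG_a))_+$ equals one on $\CG_a$, is $2a$-Lipschitz, and vanishes on $[-1,1]^n\setminus\CG_{2a}$. The probability measure $\nu/Z$ has a log-concave density with respect to the standard Gaussian measure. Lemma~\ref{lem:BL} and~\eqref{eq:mass1} thus yield
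\[
  \frac1{2Z}\leqslant\int\chi^2\frac{\dd\nu}Z\leqslant\Big(\int\chi\frac{\dd\nu}Z\Big)^2+\int|\nabla\chi|^2\frac{\dd\nu}Z\leqslant\frac1{Z^2}+\frac{4a^2}Z.
\]
Since $4a^2\leqslant1/4$, we get $Z\leqslant4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:det}]
For $b\geqslant0$ let
\[
  z(b)=\E\big[\detp\big(1+C^{1/2}(b+\diag(W_xg_x))C^{1/2}\big)\big]=\det(1+bC)\,Z(C(1+bC)^{-1},w).
\]
By Pr\'ekopa's theorem $z$ is log-concave, so $z(0)z(2b)\leqslant z(b)^2$. Separate convexity and Jensen's inequality give $z(2b)\geqslant\det(1+2bC)$. For the smallest $b$ allowed in Lemma~\ref{lem:mass} we therefore have
\[
  Z(C,w)=z(0)\leqslant16\frac{\det(1+bC)^2}{\det(1+2bC)}\leqslant16\det(1+b^2C^2).
\]
It remains to note that $\sum_k\log(1+9b^2|k|^{-4})\lesssim\ell^db^{d/2}$, because $d<4$.
\end{proof}

\subsection{A priori estimates at the Larkin length}

We can now state the main result of this section.

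\begin{theorem}\label{thm:apriori}
Let $\ell=1$. Uniformly in $h$, in positive definite admissible $C$, and in measurable $\Theta\geqslant0$, we have
\begin{equation}\label{eq:density}
  \E[\Theta(y_C)\1_{\CN\leqslant L^{1/25}}]\lesssim\|\Theta(y^0)\|_2.
\end{equation}
Moreover, for all $p<\infty$, all admissible $C,C'$, and all $\psi,f\in\R^\Lambda$,
\begin{equation}\label{eq:stability}
  \|\hat U(C,\psi)-\hat U(C',\psi)\|_p\lesssim\|C-C'\|_\HS,\qquad\|\langle f,\phi_C\rangle\|_p\lesssim\|Cf\|.
\end{equation}
\end{theorem}

\begin{proof}
We use Corollary~\ref{cor:dom} with $T=L^{1/25}$. Proposition~\ref{prop:det} with $q=25$ shows that $Z(C,w)^4\lesssim\exp(Kh^d\sum_xw_x^{25})$. The variables $h^dw_x^{25}$ are independent, uniformly bounded, and have mean $O(h^d)$. Hence $\|Z(C,w)\|_4\lesssim1$, and~\eqref{eq:density} follows from H\"older's inequality.

We apply~\eqref{eq:density} to $|y\cdot By-\sigma^2\tr B|^p$ and to $|f\cdot y|^p$, and use Lemma~\ref{lem:quad}. On the negligible event $\{\CN>T\}$ it suffices to bound the entries of $y_C$ by $\CN$. This gives
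\[
  \|y_C\cdot By_C-\sigma^2\tr B\|_p\lesssim\|B\|_\HS,\qquad\|f\cdot y_C\|_p\lesssim|f|.
\]
By stationarity we may take $\psi=0$ in~\eqref{eq:stability}. For positive definite operators the two estimates then follow from~\eqref{eq:HJ} and from $\langle f,\phi_C\rangle=-h^{d/2}Cf\cdot y_C$. In general we replace $C$ by $(1-s)C+sC^h$, and similarly for $C'$. As $s\to0$ the values converge by Lemma~\ref{lem:crude}. The minimizers converge too, since they stay bounded and $\phi_C$ is unique. Fatou's lemma completes the proof.
\end{proof}

\section{Convergence of the lattice models}\label{sec:limit}

In this section $\ell=1$ and $h=1/L$, which corresponds to $\lambda=L^{-(4-d)/2}$. A constant factor in $\lambda$ can be absorbed into $\eta$.

The disorder term in~\eqref{eq:formal} is the centered Gaussian field $\CV$ on $L^2(Q)$ with
\[
  \E[\CV(\phi)\CV(\phi')]=\int_QR(\phi(x)-\phi'(x))\dd x.
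\]
Let $X_N$ be the span of the $s_k$ with $k\in\pi\{1,2,\dots\}^d$ and $|k|\leqslant N$. On each of these spaces we take a continuous version of $\CV$. For $\psi\in X_N$ we set
\[
  \CU_N(\psi)=\min_{\phi\in X_N}\Big\{\frac12\int_Q|\nabla(\phi-\psi)|^2\dd x+\CV(\phi)\Big\}+\frac{\sigma^2}2\sum_{|k|\leqslant N}|k|^{-2},
\]
and we denote the minimizer for $\psi=0$ by $\Phi_N$. Finally, \emph{Larkin's field} is the Gaussian field $\Phi^0=\sigma(-\Delta)^{-1}\xi^0$, where $\xi^0$ is a white noise on $Q$ and $\Delta$ has Dirichlet boundary conditions.

\begin{theorem}\label{thm:limit}
Let $d\in\{2,3\}$, make Assumption ($\eta$), and let $0<\alpha<(4-d)/2$.
\begin{enumerate}
\item The pair $(\Phi_N,\CU_N(0))$ converges in probability in $C^\alpha(\overline Q)\times\R$ to a limit $(\Phi,\CE)$, and $\|\CU_N(0)-\CE\|_p\lesssim N^{-(4-d)/2}$ for all $p<\infty$.
\item For $\lambda=L^{-(4-d)/2}$ the pair
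\[
  \Big(\varphi^L(L\,\cdot),\ L^{2-d}\big(E_L(\lambda)+\tfrac12\sigma^2\lambda^2\tr G_L\big)\Big)
\]
converges in distribution in $C^\alpha(\overline Q)\times\R$ to $(\Phi,\CE)$, and all moments of the second component converge.
\item The law of $\Phi$ has a square integrable density with respect to the law of $\Phi^0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By~\eqref{eq:scaling}, the pair in the second statement is $(\phi_{C^h},\hat U(C^h))$.

\emph{Finitely many modes.} Fix $N$ and let $h\to0$. Lyapunov's central limit theorem shows that the finite dimensional distributions of $V|_{X_N}$ converge to those of $\CV|_{X_N}$. By Lemma~\ref{lem:Burk} we have $\|V(\phi)\|_p\lesssim1$ and $\|V(\phi)-V(\phi')\|_p\lesssim\|\phi-\phi'\|$, and the same bounds hold for $\CV$. We apply Kolmogorov's criterion on the unit cubes of $X_N$, with $p>\dim X_N$. It shows that $V|_{X_N}$ is tight for locally uniform convergence, and that $\sup_{X_N}|V(\phi)|/(1+\|\phi\|)$ is bounded in $L^p$, as is the same expression for $\CV$. So up to an event of small probability the minimization can be restricted to a fixed ball. It follows that $\hat U(C_N,\psi)$ converges in distribution to $\CU_N(\psi)$, jointly for finitely many $N$ and $\psi\in X_N$.

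The field $\CV$ is stationary, so Lemma~\ref{lem:source} also holds for $\Phi_N$ and $\CU_N$, with the same proof. Letting first $h$ and then $t$ tend to zero in~\eqref{eq:source}, we see that $\phi_{C_N}$ converges in distribution to $\Phi_N$.

\emph{Tightness.} Let $\alpha<\alpha'<\alpha''<(4-d)/2$. Taking $f=\sum_k(s_k(x)-s_k(x'))s_k$ in~\eqref{eq:stability}, we get for all admissible $C$
\[
  \|\phi_C(x)-\phi_C(x')\|_p^2\lesssim|x-x'|^{2\alpha''}\sum_k|k|^{2\alpha''-4}\lesssim|x-x'|^{2\alpha''}.
\]
By Fatou's lemma this bound extends to $\Phi_N$, uniformly in $N$. All these functions vanish on $\partial Q$. So both $(\phi_{C^h})$ and $(\Phi_N)$ are bounded in probability in $C^{\alpha'}$, and hence tight in $C^\alpha$.

\emph{Removing the cutoff.} From~\eqref{eq:stability} and Fatou's lemma we obtain
\[
  \|\CU_N(\psi)-\CU_{N'}(\psi)\|_p\lesssim N^{-(4-d)/2},\qquad N'\geqslant N,\ \psi\in X_N.
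\]
Thus $\CU_N(\psi)$ converges in every $L^p$ to a limit $\CU(\psi)$, and we put $\CE=\CU(0)$. By~\eqref{eq:source} we get $\limsup_{N,N'}\E|\langle\Phi_N-\Phi_{N'},s_k\rangle|\leqslant4t$ for all $t>0$, so every Fourier coefficient of $\Phi_N$ converges in $L^1$. On compact subsets of $C^\alpha$, convergence of the coefficients is equivalent to convergence in norm. This proves the first statement, and it also shows that
\begin{equation}\label{eq:sourcelimit}
  \E\Big|\langle\Phi,s_k\rangle-\frac{\CU(0)-\CU(ts_k)}{t|k|^2}\Big|\leqslant2t.
\end{equation}

\emph{The lattice model.} By~\eqref{eq:cutoff} and~\eqref{eq:stability} we have $\|\hat U(C^h,\psi)-\hat U(C_N,\psi)\|_p\lesssim N^{-(4-d)/2}$, uniformly in $h\leqslant1/N$. Therefore $\hat U(C^h,\psi)$ converges in distribution to $\CU(\psi)$, jointly for finitely many $\psi\in\bigcup_NX_N$. We compare~\eqref{eq:source} with~\eqref{eq:sourcelimit}, use that $\mu_k\to|k|^2$, and let $t\to0$. This shows that $\hat U(C^h)$ and finitely many Fourier coefficients of $\phi_{C^h}$ converge jointly to $\CE$ and the corresponding coefficients of $\Phi$. Together with tightness we obtain the convergence in the second statement. The moments converge because~\eqref{eq:stability} with $C'=0$ bounds $\hat U(C^h)-V(0)$ in every $L^p$.

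\emph{Absolute continuity.} By the central limit theorem and the same tightness argument, $-h^{-d/2}C^hy^0$ converges in distribution to $\Phi^0$. Passing to the limit in~\eqref{eq:density} gives $\E[\Theta(\Phi)]\lesssim\|\Theta(\Phi^0)\|_2$ for all bounded continuous $\Theta\geqslant0$ on $C(\overline Q)$. The third statement now follows from the Riesz representation theorem.
\end{proof}

\begin{remark}
The third statement shows that $\Phi$ has all almost sure properties of Larkin's field. For instance, its Dirichlet energy is infinite. But in general the two laws are different. The variance of the minimum of a Gaussian process is at most the largest variance of the process, so $\Var(\CU_N(\psi))\leqslant R(0)$. Optimizing over $t$ in~\eqref{eq:source} then bounds $\|\langle\Phi,s_k\rangle\|_2$ by a universal multiple of $R(0)^{1/4}/|k|$. If we multiply $\eta$ by a large constant, then this bound grows like the square root of that constant, while $\Phi^0$ grows linearly.
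\end{remark}

\section{The energy of the infinite system}\label{sec:energy}

Let $e_L(\lambda)=L^{-d}\E[E_L(\lambda)]$ and $\mu(p)=4\sum_i\sin^2(p_i/2)$, and let $\mathfrak g=\pi^{-3}\int_{[0,\pi]^3}\mu(p)^{-1}\dd p$.

\begin{theorem}\label{thm:energy}
Make Assumption ($\eta$). For $|\lambda|\leqslant1$ the limit $e(\lambda)=\lim_Le_L(\lambda)$ exists. There are constants $\mathfrak c_2(R)$ and $\mathfrak c_3(R)$, which depend on the law of $\eta$ only through $R$, such that as $\lambda\downarrow0$
\begin{align*}
  e(\lambda)&=-\frac{\sigma^2}{4\pi}\lambda^2\log\frac1\lambda+\mathfrak c_2(R)\lambda^2+O(\lambda^{2+1/100})&&\text{if }d=2,\\
  e(\lambda)&=-\frac{\sigma^2\mathfrak g}2\lambda^2+\mathfrak c_3(R)\lambda^4+O(\lambda^{4+1/50})&&\text{if }d=3.
\end{align*}
Moreover, $\mathfrak c_3(R)>0$.
\end{theorem}

We did not try to optimize the error terms. The proof takes up the rest of the section. We work in a box which is polynomially larger than the Larkin length, so we need estimates whose errors are proportional to the volume.

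\subsection{Preliminary estimates}

The first two lemmas are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:finite}
For $|\lambda|\leqslant1$ the limit $e(\lambda)$ exists, and $0\leqslant e_L(\lambda)-e(\lambda)\lesssim L^{-1/9}$ uniformly in $\lambda$. The function $e$ is Lipschitz on $[-1/2,1/2]$.
\end{lemma}

\begin{lemma}\label{lem:trace}
Up to an error $O(L^{-1}\log L)$, the quantity $L^{-d}\tr G_L$ equals $\mathfrak g$ if $d=3$, and it equals $(2\pi)^{-1}\log L$ plus a constant if $d=2$.
\end{lemma}

Next we remove the high frequencies.

\begin{lemma}\label{lem:large}
For all $\varepsilon>0$, $\ell\geqslant1$ and $1\leqslant N\leqslant1/h$ we have
$\E|\hat U(C^h)-\hat U(C_N)|\lesssim\ell^dL^\varepsilon N^{-1/2}$.
\end{lemma}

\begin{proof}
Let $B=C^h-C_N$ and $X(y)=y\cdot By-\sigma^2\tr B$. By~\eqref{eq:HJ} and continuity it suffices to show that
\[
  \E|X(y_C)|\lesssim t:=\ell^dL^{16\varepsilon}N^{-1/2}
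\]
for all small $\varepsilon>0$ and all positive definite admissible $C$. We use Corollary~\ref{cor:dom} with $T=L^\varepsilon$. Then $\|w\|_{L^q}\leqslant c_0T\ell^{d/q}$, so Proposition~\ref{prop:det} with $q\geqslant24d/\varepsilon$ gives $\log Z(C,w)\leqslant K\ell^dL^{13\varepsilon}$. By the Cauchy--Schwarz inequality,
\[
  \P(|X(y_C)|>t,\ \CN\leqslant T)\lesssim e^{K\ell^dL^{13\varepsilon}}\,\P\big(|X(y^0)|>t,\ \max_x|y^0_x|\leqslant T\big)^{1/2}.
\]
The mean and variance of $y^0_x\1_{|y^0_x|\leqslant T}$ differ from $0$ and $\sigma^2$ by less than any power of $1/L$. We can therefore center these variables and apply the Hanson--Wright inequality. By~\eqref{eq:cutoff} we have
\[
  \frac{t^2}{T^4\|B\|_\HS^2}\gtrsim\ell^dL^{28\varepsilon},\qquad\frac t{T^2\|B\|_\op}\gtrsim\ell^dL^{14\varepsilon}.
\]
Hence $\{|X(y_C)|>t\}$ is negligible. On that event we use the bound $|X(y_C)|\lesssim L^d(1+\CN^2)$.
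\end{proof}

For the low frequencies we use Lindeberg's method together with a smoothed minimum, as in~\cite{Chat1,Chat2}.

\begin{lemma}\label{lem:lindeberg}
Let $h$ be small, $\ell=h^{-30}$ and $N=h^{-1/40}$. For $i=1,2$ let $U_i$ be the value function for a mesh $h_i\in[h/3,h]$ with $\ell/h_i\in\Z$ and for a potential satisfying Assumption~($\eta$). If the two potentials have the same covariance $R$, then
\[
  |\E[U_1(C_N)]-\E[U_2(C_N)]|\lesssim\ell^dh^{1/50}.
\]
\end{lemma}

\begin{proof}
Both values are minima of $\frac12\int_Q|\nabla\phi|^2+V_i(\phi)$ over the same space $X_N=\operatorname{span}\{s_k:|k|\leqslant N\}$ of functions on $Q$, which has dimension $O(\ell^dN^d)$. Comparing with $\phi=0$ shows that the minimizer satisfies $\int|\nabla\phi|^2\lesssim\ell^dh^{-d/2}\CN$. So outside a negligible event it belongs to
\[
  \mathcal B=\Big\{\phi\in X_N:\int_Q|\nabla\phi|^2\leqslant\ell^dh^{-8/5}\Big\}.
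\]
The elements of $\mathcal B$ are bounded by a power of $1/h$. By Lemma~\ref{lem:crude}, outside a negligible event both functionals are Lipschitz on $\mathcal B$ for the Dirichlet norm, with constant $h^{-A}$ for some fixed $A$. Let $\mathcal K$ be an $h^{-A}$-net of $\mathcal B$ with $\log|\mathcal K|\lesssim\ell^dN^d\log(1/h)$. Restricting the minimum to $\mathcal K$ changes its expectation by $O(1)$. The minimum over $\mathcal K$ differs by at most $\beta^{-1}\log|\mathcal K|$ from $F(V_i)$, where
\[
  F(V)=-\frac1\beta\log\sum_{\phi\in\mathcal K}\exp\Big(-\beta\Big(\frac12\int_Q|\nabla\phi|^2+V(\phi)\Big)\Big).
\]
The absolute values of the second partial derivatives of $F$ sum to $O(\beta)$, and those of the third ones to $O(\beta^2)$.

We now replace the $\eta_x$ one at a time by Gaussian processes with covariance $R$. In a Taylor expansion of $F$ the terms of order one and two have the same expectations. So for every $\varepsilon>0$ the total change of $\E[F(V_i)]$ is $O((\ell/h)^d\beta^2h^{3d/2-\varepsilon})$.

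It remains to compare the two Gaussian fields. For $\zeta=\phi-\phi'$ with $\phi,\phi'\in\mathcal B$, their covariances are the Riemann sums $h_i^d\sum_xR(\zeta(x))$. The Sobolev inequality on each lattice cell, together with $Nh_i\leqslant1$, gives
\[
  h_i^d\sum_{\text{cells}}\sup_{\text{cell}}|\nabla\zeta|^2\lesssim\sum_{j=0}^2h_i^{2j}\int_Q|\nabla^{1+j}\zeta|^2\lesssim\int_Q|\nabla\zeta|^2\lesssim\ell^dh^{-8/5}.
\]
Since $R$ is bounded and Lipschitz, both sums are within $O(h\ell^{d-1}+\ell^dh^{1/5})$ of $\int_QR(\zeta)$. By Gaussian interpolation and integration by parts, the two expectations of $F$ differ by $O(\beta\ell^dh^{1/5})$. Altogether the difference in the statement is bounded by a constant times
\[
  1+\ell^d\big(\beta^{-1}N^d\log(1/h)+\beta^2h^{d/2-\varepsilon}+\beta h^{1/5}\big),
\]
and we choose $\beta=h^{-1/10}$.
\end{proof}

\subsection{Proof of the expansion}

Let $\tau(h)=(2\pi)^{-1}\log(1/h)$ if $d=2$ and $\tau(h)=\mathfrak g/h$ if $d=3$, and define
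\[
  r(h)=h^{-2}e(h^{(4-d)/2})+\frac{\sigma^2}2\tau(h).
\]
The expansions in Theorem~\ref{thm:energy} state that $r(h)=\mathfrak c_d(R)+O(h^{1/100})$. Let $r_1,r_2$ correspond to two potentials with covariance $R$. It suffices to show that
\begin{equation}\label{eq:cauchy}
  |r_1(h)-r_2(h')|\lesssim h^{1/100},\qquad h'\in[h/2,h].
\end{equation}
Indeed, for equal potentials we can sum this bound over dyadic scales to get the convergence and its rate, and for different potentials it shows that the limits agree.

Let $\ell=h^{-30}$ and $N=h^{-1/40}$, and put $h_1=\ell/\lceil\ell/h\rceil$ and $h_2=\ell/\lceil\ell/h'\rceil$. These meshes are within $h^{32}$ of $h$ and $h'$. By Lemma~\ref{lem:finite} the $r_i$ have Lipschitz constant $O(h^{-3})$ on $[h/3,h]$, so we may replace $h,h'$ by $h_1,h_2$ in~\eqref{eq:cauchy}. With $L_i=\ell/h_i\geqslant h^{-31}$ we get from~\eqref{eq:scaling} and Lemmas~\ref{lem:finite} and~\ref{lem:trace} that
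\begin{equation}\label{eq:r}
\begin{aligned}
  \ell^{-d}\E[\hat U_i(C^{h_i})]&=h_i^{-2}e_{L_i}(h_i^{(4-d)/2})+\frac{\sigma^2}2h_i^{2-d}L_i^{-d}\tr G_{L_i}\\
  &=r_i(h_i)+a(\ell)+O(h).
\end{aligned}
\end{equation}
Here $a(\ell)=0$ if $d=3$, and $a(\ell)=\frac{\sigma^2}{4\pi}\log\ell+\mathrm{const}$ if $d=2$. In both cases $a(\ell)$ does not depend on $i$. By Lemma~\ref{lem:large} the left hand side of~\eqref{eq:r} equals $\ell^{-d}\E[\hat U_i(C_N)]+O(h^{1/100})$. The trace of $C_N$ is the same on both lattices, so Lemma~\ref{lem:lindeberg} gives~\eqref{eq:cauchy}. \qed

\subsection{Failure of dimensional reduction}

It remains to show that $\mathfrak c_3(R)>0$. By the universality that we just proved, we may assume that $\eta$ is Gaussian.

\begin{lemma}\label{lem:monotone}
If $\eta$ is Gaussian and $C$ is admissible with $C\leqslant C^h$, then $\E[\hat U(C)]\leqslant\E[\hat U(C^h)]$.
\end{lemma}

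\begin{proof}
By~\eqref{eq:HJ} and Lemma~\ref{lem:crude} it suffices to show that $\E[(f\cdot y_{C'})^2]\leqslant\sigma^2|f|^2$ for all $f$ and all positive definite admissible $C'$. Write $\eta_x(u)=-\sigma^{-2}R'(u)y^0_x+\eta_x^\perp(u)$, where $\eta^\perp$ is independent of $y^0$. By Proposition~\ref{prop:KR} the law of $y_{C'}$ has a density with respect to the law of $y^0$, which is obtained by integrating $P(\eta''(0))\1_\Gamma(\eta)$ over $\eta^\perp$.

The constraints~\eqref{eq:Gamma} are affine in $\eta$, and it is enough to impose them for a countable dense set of $\zeta$. If we keep only finitely many of them, then the integrand is a log-concave function of $y^0$ and of finitely many other Gaussian variables, and Pr\'ekopa's theorem applies. The density is a decreasing limit of such functions and is therefore log-concave. By Lemma~\ref{lem:BL} we get $\Var(f\cdot y_{C'})\leqslant\sigma^2|f|^2$. Finally $y_{C'}$ is centered, because the law of $\eta$ is invariant under $u\mapsto-u$.
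\end{proof}

\begin{proof}[Proof that $\mathfrak c_3(R)>0$]
Let $d=3$ and $\kappa\in(0,1)$. Let $C$ have the eigenvalues $c_k=\kappa^{-2}\1_{|k|\leqslant\kappa}$, so that $C\leqslant C^h$. If $\kappa\ell$ is large, then the range $X$ of $C$ has a dimension $m$ comparable to $\kappa^3\ell^3$, and $\tr C\gtrsim\kappa\ell^3$. We will show that the energy which can be gained in $X$ is much smaller than that.

We have $\|V(\phi)-V(\phi')\|_2\lesssim\min\{\|\phi-\phi'\|,\ell^{3/2}\}$. Let $\rho_j=2^j\kappa^{-1/3}\ell^{3/2}$, and let $S_j$ be the supremum of $|V(\phi)-V(0)|$ over the ball of radius $\rho_j$ in $X$. Dudley's entropy bound (see~\cite[Section~8.1]{Vershynin}) and the inequality $\log(1+x)\leqslant x$ give
\[
  \|S_j\|_2\lesssim\int_0^{K\ell^{3/2}}\sqrt{m\log(1+K\rho_j/u)}\,\dd u\lesssim(m\rho_j\ell^{3/2})^{1/2}\lesssim2^{j/2}\kappa^{4/3}\ell^3.
\]
If $\|\phi\|\geqslant\rho_{j-1}$, then the elastic energy $\kappa^2\|\phi\|^2/2$ is at least $a_j=2^{2j-3}\kappa^{4/3}\ell^3$. Since $\E[V(0)]=0$, we conclude that
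\[
  -\E[U(C)]\leqslant\E[S_0]+\sum_{j\geqslant1}\E[(S_j-a_j)_+]\leqslant\E[S_0]+\sum_{j\geqslant1}\frac{\E[S_j^2]}{a_j}\lesssim\kappa^{4/3}\ell^3.
\]
By Lemma~\ref{lem:monotone} we thus have $\ell^{-3}\E[\hat U(C^h)]\geqslant c\kappa-K\kappa^{4/3}$, where $c,K>0$ do not depend on $h$, $\ell$ or $\kappa$. We fix $\kappa$ so small that the right hand side is positive. As $\ell\to\infty$ with $h$ fixed, the left hand side converges to $r(h)$ by the first line of~\eqref{eq:r}. Letting $h\to0$ completes the proof of Theorem~\ref{thm:energy}.
\end{proof}

\appendix
\section{Proofs of some auxiliary results}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:crude}]
For $\delta>0$ let
\[
  M_\delta=\max_{x\in\Lambda}\max_{j\leqslant2}\sup_{u\in\R}(1+|u|)^{-\delta}|\eta_x^{(j)}(u)|.
\]
Summing over the sites and over unit intervals, we get $\E[M_\delta^p]\lesssim L^d$ for $p>1/\delta$. Hence $\|M_\delta\|_p\lesssim L^\varepsilon$ for all $p,\delta,\varepsilon$. We have
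\[
  U(C)=\min_{z\in\R^\Lambda}\Big\{\frac12\|z\|^2+V(C^{1/2}z)\Big\},\qquad|V(\phi)|\leqslant L^dM_1(1+\|\phi\|),\qquad\|C^{1/2}\|_\op\leqslant L.
\]
So only those $z$ with $\|z\|\lesssim L^{d+1}(1+M_1)$ can compete with $z=0$. This gives the existence of minimizers, the continuity in $C$ and the moment bound. The same argument gives existence and continuity for general $\psi$. Since $\max_\Lambda|\phi|\leqslant h^{-d/2}\|\phi\|$, we can take $\rho=KL^{2d+2}(1+M_1)$. Finally $\CN\leqslant M_\delta(1+\rho+L^A)^\delta$, and $\delta$ is arbitrarily small.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
Placing the minimizers of disjoint boxes side by side, and setting all other heights to zero, gives $\E[E_{L'}]\leqslant\lfloor L'/L\rfloor^d\E[E_L]$. So $e_L$ converges to $e=\inf_Le_L$, and it suffices to show that $e_L-e_{2L}\lesssim L^{-1/9}$. The function $e$ is then bounded and concave on $[-1,1]$, which implies the Lipschitz bound.

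Let $\varphi$ be the minimizer in the box of side $2L$. We apply Lemmas~\ref{lem:crude} and~\ref{lem:source} with $h=1$, $\ell=2L$ and the potential $\lambda\eta$, noting that their bounds are uniform in $|\lambda|\leqslant1$. Comparing with the flat interface gives $\E[|\nabla\varphi|^2]\lesssim L^{d+\varepsilon}$. If $\eta_v$ is replaced by an independent copy $\tilde\eta_v$, then the minimum increases by at most $|\tilde\eta_v(\varphi_v)|+\CN$. So the Efron--Stein inequality gives $\Var(E_{2L})\lesssim L^{d+\varepsilon}$. Since $c_k\lesssim L^2$, the pathwise bounds in~\eqref{eq:source} with $t=L^{1+d/4}$ yield
\[
  \E[\langle\varphi,s_k\rangle^2]\lesssim L^{2+d/2+\varepsilon}.
\]
We use this for the $O(L^{d/4})$ modes with $|k|\leqslant L^{-3/4}$, and we control the other modes by the gradient. As $d\geqslant2$, we obtain $\E[|\varphi|^2]\lesssim L^{d+3/2+\varepsilon}$.

Let $\Pi$ be the union of the hyperplanes $\{v_i=L\}$ and $\chi=\min\{1,L^{-7/8}\operatorname{dist}(\cdot,\Pi)\}$. The interface $\chi\varphi$ vanishes on $\Pi$, so $\E[H(\chi\varphi)]\geqslant2^d\E[E_L]$. On the other hand $|\nabla(\chi\varphi)|\leqslant|\nabla\varphi|+KL^{-7/8}|\varphi|$, and $\chi\varphi$ differs from $\varphi$ at $O(L^{d-1/8})$ sites, at each of which the potential changes by at most $2\CN$. Hence $\E[H(\chi\varphi)]\leqslant\E[E_{2L}]+KL^{d-1/8+\varepsilon}$, which is the required bound.
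\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trace}]
We have $\tr G_L=\sum_j\mu(\pi j/L)^{-1}$, where $j$ runs over $\{1,\dots,L-1\}^d$. Let $d=3$. The function $1/\mu$ decreases in each coordinate on $[0,\pi]^3$, so $L^{-3}\tr G_L$ lies between $\pi^{-3}\int_{[\pi/L,\pi]^3}\mu^{-1}$ and $\mathfrak g$. These differ by $O(L^{-1}\log L)$.

Let $d=2$. The function $\mu(p)^{-1}-|p|^{-2}$ is bounded and has gradient $O(1/|p|)$, so its Riemann sums converge with an error $O(1/L)$. The remaining term is $\pi^{-2}\sum_j|j|^{-2}$. The indices with $\max\{j_1,j_2\}=n$ contribute $\pi/(2n)+O(n^{-2})$ to this sum, and the claim follows.
\end{proof}

\end{document}
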